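\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\Disk}{\mathbb D}

\title{Two explicit test fields for the hot spots problem\\ in two-dimensional space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that second Neumann eigenfunctions have no interior critical points on bounded convex domains in $\R^2$, in $\Hyp$, and in a hemisphere of $\Sph$. In particular, the hot spots constant of these domains is $1$. Given a critical point, we write down two vector fields in closed form and show by integration by parts that they violate Rohleder's variational principle. The proof also applies to simply connected Lipschitz domains, under an area condition and an eigenvalue condition on the sphere.
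\end{abstract}

\section{Introduction}

Let $M_K$ be $\R^2$, $\Hyp$ or $\Sph$, with curvature $K=0,-1,1$ respectively, and let $\Omega\subset M_K$ be a bounded Lipschitz domain. Write $\mu$ for its second (first positive) Neumann eigenvalue and $\lambda$ for its first Dirichlet eigenvalue. Eigenfunctions are real and nonzero. They are smooth in $\Omega$ and continuous on $\overline\Omega$; see \cite{Nittka} for the Neumann case. The \emph{hot spots constant} $\mathfrak C(\Omega)$ of Steinerberger \cite{Steinerberger} is the supremum of $\max_{\overline\Omega}|u|/\max_{\partial\Omega}|u|$ over all second Neumann eigenfunctions $u$.

\subsection*{Known results}

Deng, Jiang and Yang \cite[Theorems 1.1--1.3]{DJY} proved the following for convex $\Omega$ of diameter $d$, contained in a hemisphere if $K=1$. Here $j_{n,1}$ and $j'_{n,1}$ are the first positive zeros of $J_n$ and $J_n'$.
\begin{enumerate}
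\item[(A)] If $K=\pm1$ and $\mu d^2\le j_{1,1}^2$, then $u$ has no interior critical point.
\item[(B)] If $K=\pm1$, each interior critical point of $u$ is at distance at least $j_{1,1}d\,(4j_{0,1}^2-Kd^2/3)^{-1/2}$ from some boundary point.
\item[(C)] $\mathfrak C(\Omega)\le\frac\pi2\bigl(\frac7{10}+\frac{(j_{1,1}')^2}{14}\bigr)<1.48$ in $\R^2$, $\mathfrak C(\Omega)<4$ in $\Sph$, and $\mathfrak C(\Omega)<11.2$ in $\Hyp$.
\end{enumerate}
Parts (A) and (B) extend the nodal arguments of Miyamoto \cite{Miyamoto} and Hatcher \cite{Hatcher}. Part (C) rests on estimates for Bessel and Legendre functions in several parameter ranges, partly by interval arithmetic. The same authors later proved $\mathfrak C(\Omega)=1$ for convex planar domains \cite{DJY2}.

OpenAI \cite{OpenAI} excluded interior critical points on all smooth bounded simply connected planar domains, using a family of boundary multipliers built from a reciprocal Green kernel. See \cite{BanExp} for an exposition and \cite{BanLip,Li,Pineda} for nonsmooth planar domains. The strongest result we know in all three geometries is due to Deng, Jiang, Yang and Zou \cite{DJYZ}. They exclude interior critical points on bounded simply connected Lipschitz domains, assuming for $K=1$ that $\overline\Omega$ lies in an open hemisphere and $\mu>2$. They need only two multipliers, $\cos\theta$ and $\sin\theta$. Their comparison fields solve auxiliary boundary value problems. They estimate these fields using a Cauchy transform, higher integrability of the Riemann map, the positivity of an integral kernel and, for $K\neq0$, lifts to Hilbert-space-valued equations.

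\subsection*{What is new}

\begin{theorem}\label{main}
Let $\Omega\subset M_K$ be a bounded simply connected Lipschitz domain. If $K=1$, assume that $|\Omega|\le2\pi$ and $\mu\ge2$. Then no second Neumann eigenfunction has a critical point in $\Omega$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Omega\subset M_K$ be a bounded convex domain, contained in a hemisphere if $K=1$. Then no second Neumann eigenfunction has a critical point in $\Omega$, and $\mathfrak C(\Omega)=1$. In particular, \textup{(A)}, \textup{(B)} and \textup{(C)} hold.
\end{corollary}

For $K\le0$, Theorem \ref{main} is the theorem of \cite{DJYZ}. For $K=1$ its hypotheses are slightly weaker, and they include all the domains of \cite{DJY}. Our main contribution is the proof. The test fields are given by the explicit formula \eqref{Y}, and their total energy is computed exactly. We use no Green function, kernel inequality, nodal set or numerical verification. The inequality $\mu\le\lambda$, an input to \cite{DJY,DJYZ}, comes out of the same computation. For $K\le 0$ the only outside tools are the Riemann mapping theorem and standard Sobolev and elliptic theory. For $K=1$ we also use classical inequalities, stated where they are needed.

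In the plane, the total energy of our two fields at a critical point $p$ turns out to be
\[
-\frac\mu2\int_\Omega\Bigl[\bigl(u-u(p)J_0\bigr)^2+u(p)^2\bigl(1-J_0^2-2J_1^2\bigr)\Bigr]\Delta W .
\]
Here the Bessel functions are evaluated at $\sqrt\mu\,|x-p|$, and $W$ is an explicit function with $\Delta W>0$. This is negative because $J_0^2+2\sum_{n\ge1}J_n^2=1$, whereas the variational principle makes it nonnegative.

Several ideas are borrowed. The variational principle is Rohleder's \cite{Rohleder}. Testing it on fields whose boundary values are real multiples of $\nabla u$ is the idea of \cite{OpenAI}, and the multipliers $\cos\theta$, $\sin\theta$ appear in \cite{DJYZ}. Subtracting a radial solution at a critical point is Miyamoto's device \cite{Miyamoto}. The new step is to extend the multiplier \emph{meromorphically} against the radial function and \emph{antimeromorphically} against the remainder.

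\section{The variational principle and the setup}

Let $\Omega$ be as in Theorem \ref{main} and put
\[
m=\min(\mu,\lambda),\qquad \gamma=m-2K .
\]
Unmarked integrals are over $\Omega$ with respect to area. We regard each tangent plane as a complex line, with $i$ acting as rotation by $\pi/2$. For a vector field $Y$ set
\[
\delta Y=\dv Y+i\curl Y,\qquad E(Y)=\int\bigl(|\delta Y|^2-m|Y|^2\bigr).
\]
The operator $\delta$ is complex linear, so $E(iY)=E(Y)$. Call $Y$ \emph{tangent} if $Y,\delta Y\in L^2$ and
\begin{equation}\label{tangent}
\int\bigl(\ip{Y}{\nabla f}+f\dv Y\bigr)=0\qquad\text{for all }f\in H^1(\Omega).
\end{equation}

\begin{lemma}[Rohleder's principle]\label{principle}
If $Y$ is tangent, then $E(Y)\ge0$.
\end{lemma}

\begin{proof}
Let $i\nabla g$, with $g\in H^1_0$, be the orthogonal projection of $Y$ onto $i\nabla H_0^1$. The remainder is curl-free. Since $\Omega$ is simply connected and Lipschitz, it equals $\nabla f$ for some $f\in H^1$ with $\int f=0$. In $L^2$ norms, $m\|f+ig\|^2\le\|\nabla f\|^2+\|\nabla g\|^2=\|Y\|^2$. Therefore
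\[
\|Y\|^2=\int\ip{Y}{\nabla f+i\nabla g}=-\int(f\dv Y+g\curl Y)\le m^{-1/2}\|Y\|\,\|\delta Y\|.\qedhere
\]
\end{proof}

If $\mu\le\lambda$, let $u$ be any second Neumann eigenfunction. If $\lambda<\mu$, let $u$ be the positive first Dirichlet eigenfunction. In both cases $\Delta u=-mu$ and $E(\nabla u)=0$. We will show that $u$ has no critical point in $\Omega$. The Dirichlet eigenfunction has an interior maximum, so this rules out the second case and proves Theorem \ref{main}.

\emph{Suppose from now on that $\nabla u(p)=0$ for some $p\in\Omega$.}

Let $z:\Omega\to\Disk$ be a Riemann map with $z(p)=0$. Write the metric as $\sigma|dz|^2$ and put $t=|z|$. Define
\[
h_1=\frac{z+z^{-1}}2,\qquad h_2=\frac{z-z^{-1}}{2i},\qquad W=\frac{(t^{-1}-t)^2}{2}.
\]
The functions $h_k$ are real on the circle $t=1$, and away from $p$
\begin{equation}\label{h}
h_1^2+h_2^2=1,\qquad |h_1|^2+|h_2|^2=1+W,\qquad \Delta W=\frac{2(1+t^{-4})}{\sigma}>0 .
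\end{equation}
The Dirichlet integral is conformally invariant. Hence $z\in H^1(\Omega)$, and each function in $H^1(\Omega)$ belongs to $H^1(\Disk)$ when written in the coordinate $z$.

Since $W$ vanishes to second order at $t=1$, our integrations by parts have no boundary terms. The precise statement is as follows.

\begin{lemma}\label{flux}
Let $Z$ be a finite sum of fields $aW\nabla F$ and $aF\nabla W$, where each $a$ is bounded and each $F$ is a product of two functions in $H^1(\Omega)$. Suppose that $Z$ is smooth on $\Omega\setminus\{p\}$ and bounded near $p$, and that $\dv Z\in L^1$. Then $\int\dv Z=0$.
\end{lemma}

\begin{proof}
Apply the divergence theorem on $\{\varepsilon<t<\tau\}$. The inner flux is $O(\varepsilon)$. Each $F$ lies in $W^{1,1}(\Disk)$, and $W$ and $dW/dt$ are $O(1-t)$ near $t=1$. Computed in the coordinate $z$, the outer flux is therefore at most $(1-\tau)\int_0^{2\pi}G(\tau e^{i\theta})\,d\theta$ in absolute value, for some $G\in L^1(\Disk)$. This tends to $0$ along a suitable sequence $\tau\to1$.
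\end{proof}

\section{The two test fields}

Let $r$ be the distance from $p$. Put $S=r$, $\sinh r$ or $\sin r$ for $K=0,-1,1$ respectively, and $\kappa=S'/S$. Primes denote derivatives in $r$. Thus $S''=-KS$, and $\Delta v=v''+\kappa v'$ for radial $v$.

Let $v=v(r)$ be a smooth radial function on $M_K$ with
\begin{equation}\label{match}
v(p)=u(p),\qquad \Delta v(p)=-m\,u(p).
\end{equation}
We will choose $v$ later. Put
\[
w=u-v,\qquad e=\Delta v+mv,\qquad c=v''-\kappa v'.
\]
The function $v'/S$ is smooth, and $w$, $e$, $c$ are $O(r^2)$ at $p$. Our test fields are
\begin{equation}\label{Y}
\boxed{\;Y_k=\overline{h_k}\,\nabla w+h_k\nabla v,\qquad k=1,2.\;}
\end{equation}

\begin{proposition}\label{key}
For every such $v$,
\begin{equation}\label{energy}
0\le E(Y_1)+E(Y_2)=\int W\bigl(e^2+mew+c^2-\gamma|\nabla v|^2\bigr)-\frac m2\int w^2\Delta W .
\end{equation}
\end{proposition}

\begin{proof}
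Represent tangent vectors by complex numbers, using the orthonormal frame of the coordinate $z$. Then
\[
\nabla f=2\sigma^{-1/2}\partial_{\bar z}f,\qquad \delta Y=2\sigma^{-1}\partial_z(\sigma^{1/2}Y).
\]
Put $D=2\sigma^{-1/2}\partial_z$, so that $Df=\overline{\nabla f}$ for real $f$. Since $D\overline{h_k}=0$,
\begin{equation}\label{dY}
\delta Y_k=\overline{h_k}\,\Delta w+h_k\Delta v+(Dh_k)\nabla v .
\end{equation}

\emph{Step 1: the poles cancel.} At $p$ we have $w=0$, $\nabla w=0$ and $\Delta w=0$. So $w=\operatorname{Re}(az^2)+O(t^3)$ for some constant $a$. Since $v$ is radial, $v=v(p)+b|z|^2+O(t^3)$. Hence
\[
\nabla w=a_1\bar z+O(t^2),\qquad \nabla v=b_1z+O(t^2),
\]
with constants $a_1,b_1$ and smooth remainders. As $h_k$ has a simple pole, $Y_k$ is Lipschitz near $p$. Outside a neighborhood of $p$, the quantities $h_k$, $\nabla v$ and $\Delta v$ are bounded, while $Dh_k$, $\nabla w$ and $\Delta w$ are in $L^2$. Thus $Y_k,\delta Y_k\in L^2(\Omega)$.

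\emph{Step 2: the boundary condition.} Write $h_k=\alpha+i\beta$ and $\psi=v-w$, so that
\[
Y_k=\alpha\nabla u+i\beta\nabla\psi .
\]
It suffices to check \eqref{tangent} for $f\in C^\infty(\overline\Omega)$ vanishing near $p$, because such functions are dense in $H^1(\Omega)$. For these $f$ we have $\alpha f\in H^1$, and $\beta f\in H_0^1$ since $\beta\to0$ at $\partial\Omega$. Recall that $\int\ip{i\nabla f_1}{\nabla f_2}=0$ if $f_1,f_2\in H^1$ and one of them is in $H^1_0$.

In the Neumann case, the integral \eqref{tangent} for $Y_k$ is
\[
\int\bigl(\ip{\nabla u}{\nabla(\alpha f)}+\alpha f\Delta u\bigr)+\int\ip{i\nabla\psi}{\nabla(\beta f)}=0 .
\]
In the Dirichlet case, the integral \eqref{tangent} for $iY_k$ is
\[
\int\ip{i\nabla u}{\nabla(\alpha f)}-\int\bigl(\ip{\nabla\psi}{\nabla(\beta f)}+\beta f\Delta\psi\bigr)=0 .
\]
In both cases Lemma \ref{principle} gives $E(Y_k)\ge0$.

\emph{Step 3: the energy.} Differentiating the first two identities in \eqref{h} gives
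\[
\sum_k h_kDh_k=0,\qquad \sum_k\overline{h_k}\,Dh_k=DW,\qquad \sum_k|Dh_k|^2=\Delta W .
\]
Taking squared moduli in \eqref{Y} and \eqref{dY}, and using $u=w+v$, we get
\begin{align*}
\sum_k|Y_k|^2&=|\nabla u|^2+W\bigl(|\nabla w|^2+|\nabla v|^2\bigr),\\
\sum_k|\delta Y_k|^2&=(\Delta u)^2+W\bigl((\Delta w)^2+(\Delta v)^2\bigr)+2\Delta v\,\ip{\nabla W}{\nabla v}+|\nabla v|^2\Delta W .
\end{align*}
So the total energy density splits into terms in $u$, terms in $w$ and terms in $v$. The terms in $u$ integrate to $E(\nabla u)=0$.

Since $\Delta w=-mw-e$ and $|\nabla w|^2=\frac12\Delta(w^2)-w\Delta w$, the terms in $w$ are
\[
W\bigl((\Delta w)^2-m|\nabla w|^2\bigr)=W(e^2+mew)-\frac m2w^2\Delta W-\frac m2\dv Z_1,
\]
where $Z_1=W\nabla(w^2)-w^2\nabla W$.

For the terms in $v$, put
\[
Z_2=(v'/S)^2\,\nabla(S^2W)=v'^2\,\nabla W+2W\kappa v'^2\,\partial_r .
\]
We have
\[
\dv(2\kappa v'^2\partial_r)=\frac2S(S'v'^2)'=4\kappa v'v''-2Kv'^2=(\Delta v)^2-c^2-2Kv'^2,
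\]
and hence
\[
\dv Z_2=|\nabla v|^2\Delta W+2\Delta v\,\ip{\nabla W}{\nabla v}+W\bigl((\Delta v)^2-c^2-2K|\nabla v|^2\bigr).
\]
So the terms in $v$ add up to $W(c^2-\gamma|\nabla v|^2)+\dv Z_2$.

Near $p$ we have $Z_1=O(t)$. The field $Z_2$ is also bounded there: $S^2=\sigma(p)t^2+O(t^3)$ is smooth, so $S^2W$ is Lipschitz near $p$. The energy densities and both integrands in \eqref{energy} are integrable, hence so is $\dv(Z_2-\frac m2Z_1)$. By Lemma \ref{flux} its integral is zero. This proves \eqref{energy}.
\end{proof}

\section{Proof of Theorem \ref{main} in $\R^2$ and $\Hyp$}

Here $\gamma>0$ and $\kappa>0$. Let $v$ be the smooth radial solution of $\Delta v+mv=0$ with $v(p)=u(p)$. Then $e=0$ and $c=-mv-2\kappa v'$. Put $P=mv^2+2v'^2$. Using $\kappa'=-K-\kappa^2$, we find
\begin{equation}\label{ode}
c'=-\gamma v'-2\kappa c,\qquad P'=2cv' .
\end{equation}
Since $\Delta v=c+2\kappa v'$, it follows that
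\[
\Delta P=2(c\,\Delta v+c'v')=2(c^2-\gamma v'^2),\qquad (\gamma P+c^2)'=-4\kappa c^2\le0 .
\]
Thus $F=P-P(p)$ satisfies $F\le-c^2/\gamma$. By \eqref{ode}, $\nabla F=O(r^3)$ and $F=O(r^4)$ at $p$. Lemma \ref{flux}, applied to $W\nabla F-F\nabla W$, gives $\int W\Delta F=\int F\Delta W$. So \eqref{energy} becomes
\[
0\le\frac12\int(F-mw^2)\,\Delta W\le-\frac12\int\Bigl(\frac{c^2}\gamma+mw^2\Bigr)\Delta W .
\]
As $\Delta W>0$, we get $w=c=0$ on $\Omega$. Then \eqref{ode} gives $v'=0$, so $u=v$ is constant. This is a contradiction. \qed

\section{Proof of Theorem \ref{main} in $\Sph$}

On the sphere $\kappa$ changes sign, and the radial solution is in general singular at the antipode of $p$. We therefore choose $v$ with $c=0$ instead of $e=0$. To control $e$ we use three classical facts.
\begin{itemize}
\item \emph{The isoperimetric inequality} \cite{Osserman}: a smooth spherical domain of area $a$ and perimeter $L$ satisfies $a(4\pi-a)\le L^2$.
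\item \emph{The Faber--Krahn inequality} \cite[Chapter IV]{Chavel}: $\lambda$ is at least the first Dirichlet eigenvalue of a spherical cap of area $|\Omega|$.
\item \emph{The Szeg\H o--Hersch centering lemma} \cite{Hersch}: there is a conformal bijection $(x_1,x_2,x_3)$ from $\Omega$ onto the hemisphere $x_3>0$ with $\int x_1=\int x_2=0$.
\end{itemize}

\begin{lemma}\label{sphere}
Let $\rho=4\pi/|\Omega|-1\ge1$. Then
\[
\lambda>\tfrac54\rho,\qquad 2\le m\le\rho+1,\qquad \Delta W>2\rho W .
\]
\end{lemma}

\begin{proof}
In a stereographic coordinate, the cap of area $|\Omega|$ is the disk $|\zeta|<\rho^{-1/2}$ with area density $4(1+|\zeta|^2)^{-2}\le4$. So Faber--Krahn gives $\lambda\ge j_{0,1}^2\rho/4>5\rho/4$, since $j_{0,1}>2.4$. The cap lies in a hemisphere, so also $\lambda\ge2$. Together with $\mu\ge2$, this gives $m\ge2$.

The upper bound for $m$ is Hersch's. The functions $x_1,x_2$ have mean zero and $x_3\in H_0^1$, so
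\[
m|\Omega|=m\sum_j\int x_j^2\le\sum_j\int|\nabla x_j|^2=4\pi .
\]

The last inequality follows from Dufresnoy's length--area argument. Let $a(s)$ and $L(s)$ be the area and perimeter of $\{t<s\}$. The isoperimetric and Cauchy--Schwarz inequalities give $a(4\pi-a)\le L^2\le2\pi s\,da/ds$. Hence $a/(s^2(4\pi-a))$ is nondecreasing in $s$. Its limits at $s=0$ and $s=1$ give $\sigma(p)/4\le1/\rho$. The same argument applies to $z$ composed with any automorphism of $\Disk$, so $\sigma\,(1-t^2)^2\le4/\rho$ throughout $\Omega$. Therefore
\[
2\rho W=\frac{\rho(1-t^2)^2}{t^2}\le\frac4{\sigma t^2}<\frac{2(1+t^{-4})}\sigma=\Delta W.\qedhere
\]
\end{proof}

Now take
\[
v=u(p)+\varphi,\qquad \varphi=-\frac m2\,u(p)(1-\cos r).
\]
Then $\Delta v=-mu(p)-2\varphi$. So \eqref{match} holds, $c=0$ and $e=\gamma\varphi$, where $\gamma=m-2\ge0$.

The function $\chi=\sqrt W=(t^{-1}-t)/\sqrt2$ satisfies $\Delta\chi=\chi/(\sigma t^2)\ge0$ away from $p$. Hence
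\[
|\nabla(\chi\varphi)|^2=W|\nabla\varphi|^2+\tfrac12\dv(\varphi^2\nabla W)-\varphi^2\chi\Delta\chi\le W|\nabla\varphi|^2+\tfrac12\dv(\varphi^2\nabla W).
\]
Since $\varphi=O(t^2)$ at $p$, we have $\chi\varphi\in H_0^1(\Omega)$, and Lemma \ref{flux} applies to $\varphi^2\nabla W$. It follows that
\[
\int W|\nabla\varphi|^2\ge\lambda\int W\varphi^2 .
\]
Insert this and the bound $\gamma\varphi w\le\rho w^2+\gamma^2\varphi^2/(4\rho)$ into \eqref{energy}. The result is
\begin{equation}\label{last}
\frac m2\int w^2(\Delta W-2\rho W)+\gamma\Bigl(\lambda-\gamma-\frac{m\gamma}{4\rho}\Bigr)\int W\varphi^2\le0 .
\end{equation}
By Lemma \ref{sphere}, $\Delta W-2\rho W>0$ and
\[
\gamma+\frac{m\gamma}{4\rho}\le\rho-1+\frac{\rho^2-1}{4\rho}<\frac54\rho<\lambda .
\]
So \eqref{last} forces $w=0$ and $\gamma\varphi=0$. As $u=v$ is not constant, we must have $m=2$ and $u=u(p)\cos r$ with $u(p)\ne0$. It remains to exclude this borderline case.

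In the Dirichlet case, $\cos r$ is positive on $\Omega$ and vanishes on $\partial\Omega$. So $\Omega$ is a hemisphere and $\mu=\lambda=2$, contrary to $\lambda<\mu$.

In the Neumann case, use polar coordinates $(r,\theta)$ about $p$. Put $x=\cos r$, so that the area element is $dx\,d\theta$. Let $\ell(x)$ be the angular measure of $\Omega\cap\{\cos r=x\}$. Testing the Neumann equation with $g(\cos r)$, for $g\in C_c^\infty(-1,1)$, gives
\[
0=\int_{-1}^1\ell(x)\Bigl[(1-x^2)\frac{dg}{dx}-2xg\Bigr]dx=\int_{-1}^1\ell(x)\,\frac{d}{dx}\bigl[(1-x^2)g\bigr]\,dx .
\]
So $\ell$ is constant almost everywhere. It equals $2\pi$ near $x=1$, because $p\in\Omega$. Then $|\Omega|=4\pi$, a contradiction. \qed

\section{Proof of Corollary \ref{cor}}

The convex domains in question are simply connected and Lipschitz. If $K=1$, then $|\Omega|\le2\pi$, and we must check that $\mu\ge2$. For smooth convex spherical domains this is the Lichnerowicz bound with Neumann boundary condition \cite{Escobar,Xia}. In general, gnomonic projection maps $\Omega$ onto a convex planar domain, so $\Omega$ is an increasing union of smooth convex domains $\Omega_n$. For $f\in H^1(\Omega)$ with mean $f_n$ over $\Omega_n$, we have
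\[
2\int_{\Omega_n}(f-f_n)^2\le\int_{\Omega_n}|\nabla f|^2 .
\]
Letting $n\to\infty$ gives $\mu\ge2$.

Theorem \ref{main} now shows that no second Neumann eigenfunction $u$ has an interior critical point. This proves (A) without the condition on $\mu d^2$, and (B) holds because there are no such points to locate. Finally, $u$ attains its maximum and minimum only on $\partial\Omega$. So $\mathfrak C(\Omega)=1$, which is smaller than each of the three bounds in (C). \qed

\end{document}
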